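# Complete Synchronism of Multidimensional Chaotic Sequences in a T-Alphabet Forces an Affine Relation between Their Components

Claude

*Autonomous unpublished manuscript*

**Abstract.** The regimes in which the T-alphabet measure of synchronism equals one are determined for flows with time-analytic signals. Suppose that one component is chaotic and that a typical trajectory does not attain its extreme values. Then, for all but countably many sampling steps, the measure equals one if and only if all components coincide up to a gain and an offset. Otherwise its distance from one at small steps is at least a power of the step. The coupling is arbitrary, and the oscillators may be different. The conditions are verified for every coordinate of every three-dimensional analytic flow with positive entropy. In particular, generalized synchronization of two mismatched Lorenz systems does not give complete T-synchronism.

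**Keywords:** Symbolic Analysis, T-Alphabet, Chaos Synchronization, Ordinal Patterns, Rigidity.

Coupled chaotic oscillators [1, 2] may follow one another exactly [3], up to a scale factor [4], with a delay [5], or through a nonlinear relation between their states, which is called generalized synchronization [6]. To interpret a numerical measure of synchronism, one needs to know which of these regimes give it its largest value.

Makarenko [7] encoded each three successive samples of a signal by a symbol of the T-alphabet and measured synchronism by the fraction $\delta$ of instants at which the symbols of all components agree. Since equal symbols need not mean equal samples, he proposed that $\delta$ might serve to study generalized synchronization. Later papers [8, 9] refine the alphabet, allow arbitrary one-to-one correspondences of symbols, and describe complete T-synchronization as wider than complete synchronization. They do not determine how much wider it is. The present work answers this question for analytic chaotic flows.

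For the related ordinal patterns, a monotone relation between signals gives perfect agreement [10], and patterns of unbounded length recover a signal up to such a relation [11]. Zero crossings are known to determine certain band-pass signals [12]. They also determine suitable signals when observed under Gaussian smoothing at many scales [13, 14]. We borrow from [13, 14] the idea of following zero curves in the time–scale plane. Here, however, the patterns have length three, and the signals are neither band-limited nor decaying.

Let $\varphi_t$ be a continuous flow on a compact metric space $\Lambda$, describing all the oscillators together. Let $\mu$ be an ergodic invariant probability measure with support $\Lambda$. A *component* is a continuous function $f:\Lambda\to\mathbb R$ whose signals $f_\omega(t)=f(\varphi_t\omega)$ are real analytic in $t$ for all $\omega\in\Lambda$. Analytic observables of analytic differential equations are examples. We omit $\omega$ when the trajectory is fixed.

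The symbol $T_\tau[f]$ at step $\tau$ depends on $\Delta_-=f(t)-f(t-\tau)$ and $\Delta_+=f(t+\tau)-f(t)$ as shown in the table.

| Signs of $\Delta_-,\ \Delta_+,\ \Delta_+-\Delta_-$ | $---$ | $--+$ | $++-$ | $+++$ | $+--$ | $-++$ |
|---|---|---|---|---|---|---|
| Symbol | T3N | T3P | T5N | T5P | T6 | T7 |

Further symbols cover ties. In [8], T6 and T7 are subdivided by the sign of $\Delta_-+\Delta_+$, and our results hold for either version. For components $f_1,\dots,f_N$, put

$$\delta(\tau)=\max_{v_n=\pm1}\ \mu\{T_\tau[f_1]=T_\tau[v_2f_2]=\dots=T_\tau[v_Nf_N]\}.\tag{1}$$

For all but countably many $\tau$ the map $\varphi_\tau$ is ergodic. Then (1) is the almost sure limit of the coefficient in [7, Eq. (3)] as the length of the sequence grows.

We call $f$ *chaotic* if the stationary process $f(\varphi_t\omega)$ is weakly mixing or has positive entropy. We call it *unclipped* if almost every trajectory attains neither $\max_\Lambda f$ nor $\min_\Lambda f$.

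The second condition is mild. If $\Lambda\subset\mathbb R^d$ and $\mu$ is not carried by one orbit, then $f+\langle v,\cdot\rangle$ is unclipped for almost every $v$. Indeed, its maximum is a convex function of $v$, and the maximizer is unique wherever this function is differentiable. The minimum is treated in the same way.

**Theorem 1.** *Let $f_1$ be chaotic and unclipped, and let $f_2,\dots,f_N$ be arbitrary components. Exactly one of the following holds.*

*(i) $f_n=A_nf_1+B_n$ on $\Lambda$ for all $n$, with constants $A_n\ne0$ and $B_n$, and $\delta(\tau)=1$ for every $\tau$.*

*(ii) $\delta(\tau)<1$ outside a countable set of steps, and there is $k$ such that $\delta(\tau)\le1-\tau^k$ for all sufficiently small $\tau$.*

To separate the contributions of velocity and curvature, introduce the analytic functions

$$H^1_f(t,\tau)=\frac{f(t+\tau/2)-f(t-\tau/2)}{\tau}=\int_{-1/2}^{1/2}f'(t+u\tau)\,du,\tag{2}$$

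$$H^2_f(t,\tau)=\frac{f(t+\tau)-2f(t)+f(t-\tau)}{\tau^2}=\int_{-1}^{1}(1-|u|)f''(t+u\tau)\,du.\tag{3}$$

For two components $f,g$, let $d_j(\tau)$ be the probability that $H^j_fH^j_g<0$ at $(t,\tau)$. It does not depend on $t$ and is at most $\mu\{T_\tau[f]\ne T_\tau[g]\}$. Since $\mu$ has full support, $d_j(\tau)=0$ implies $H^j_fH^j_g\ge0$ at this step on every trajectory. We use two conditions on a function $d$:

$$d(\tau)=0\ \text{ for uncountably many }\tau,\tag{4a}$$

$$\liminf_{\tau\to0}\tau^{-k}d(\tau)=0\ \text{ for every }k.\tag{4b}$$

**Theorem 2.** *Let $f,g$ be any nonconstant components. If $d_1$ satisfies (4a), then the Lissajous figure $(f,g)(\Lambda)$ is an analytically parametrized closed curve, or an analytically parametrized arc with at most two endpoints added. If $d_1$ satisfies (4b), then $g=\Psi\circ f$ with $\Psi$ continuous and strictly increasing.*

In particular, ordinal patterns of a fixed length agree almost surely along a sequence of steps tending to zero if and only if the signals are increasing functions of each other. By Theorem 1, the curvature sign reduces this freedom to affine maps.

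The proofs use three standard consequences of curve selection and Puiseux parametrization [15]. An analytic set means the common zero set of finitely many real analytic functions on an open domain.

1. Every nonisolated point of an analytic set lies on a nonconstant analytic path in the set.
2. The irreducible germs of real analytic curves in $\mathbb R^n$ form a Hausdorff one-dimensional analytic manifold $\mathcal G_n$ projecting to $\mathbb R^n$. Its charts are the primitive Puiseux parametrizations, and its connected components are lines and circles. Every nonconstant analytic path has a unique continuous lift to $\mathcal G_n$, and the lift is analytic.
3. If an analytic set contains no surface, the germs lying in it form a one-dimensional manifold that projects properly onto its nonisolated points. We call the connected components of this manifold *branches*. Only finitely many branches meet a compact subset of the domain.

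A branch passes through singular points by analytic continuation. Hence an analytic function with infinitely many zeros on a compact piece of a branch vanishes on the whole branch.

**Lemma 1.** *Let $f$ be a nonconstant signal and $j\in\{1,2\}$. Branches of $\{H^j_f=0\}$ meet the axis $\tau=0$ exactly at the sign changes of $f^{(j)}$. Near each such point the zero set is a single germ. It is the graph of an even function $t(\tau)$, and $\partial_tH^j_f\ne0$ nearby for $\tau\ne0$. If $d_j$ satisfies (4b), then on almost every trajectory $H^j_g$ vanishes on all these branches.*

*Proof.* If $f^{(j)}$ does not change sign at $t_0$, the integral in (2) or (3) has no zeros in a punctured neighborhood of $(t_0,0)$. If it does change sign, then $f^{(j+1)}$ has one strict sign in a punctured neighborhood of $t_0$. Thus $H^j_f$ is locally strictly monotone in $t$, with nonzero derivative for $\tau\neq0$. It is also even in $\tau$. This proves the assertions about the zero set.

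Under (4b), choose $\tau_n\to0$ with $d_j(\tau_n)\le\tau_n^{2n}$. By Markov's inequality and the Borel–Cantelli lemma, the following holds almost surely: in each bounded interval, the times with $H^j_fH^j_g(t,\tau_n)<0$ have total length at most $\tau_n^n$ for large $n$.

If $H^j_g$ does not vanish identically on one of the germs, then $|H^j_g(t(\tau),\tau)|\ge\tau^k$ for some $k$ and all small $\tau>0$. So $H^j_g$ keeps its sign for $|t-t(\tau)|\le\tau^{k+1}$, while $H^j_f$ changes sign at $t(\tau)$. The signs then disagree on an interval of length $\tau^{k+1}$, a contradiction. ∎

*Proof of Theorem 2.* Fix a typical trajectory, which is dense in $\Lambda$. Lift the path $c=(f,g)$ to $\mathcal G_2$, and then to the universal cover of its connected component. This gives

$$c(t)=\kappa(p(t)),\qquad \kappa=(F,G),\qquad C=p(\mathbb R),\tag{5}$$

where $p,F,G$ are nonconstant real analytic functions on $\mathbb R$.

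Assume (4b). At an extremum $t_0$ of $f$, Lemma 1 gives $c(t(\tau)-\tau/2)=c(t(\tau)+\tau/2)$. By uniqueness of lifts the same equality holds for $p$, so $p$ is not monotone near $t_0$.

Suppose that $F$ has a local extremum at an interior point $P$ of $C$. At a time when $p-P$ changes sign, $p$ is locally monotone and $f$ has an extremum, which is impossible. Hence $F$ is strictly monotone on $C$, and by symmetry so is $G$. Extend $\Psi=G\circ F^{-1}$ to the closed range of $f$. Then $g=\Psi\circ f$ on $\Lambda$, and $\Psi$ is increasing because otherwise $d_1(\tau)\to1$ as $\tau\to0$.

Now assume (4a). If the lift of $c$ covers a circle in $\mathcal G_2$, we are done. Otherwise $C$ embeds in $\mathcal G_2$, and we must show that $\kappa$ has limits at the ends of $C$. Put

$$\rho_F(t,\tau)=\int_0^1F'\big((1-u)p(t)+up(t+\tau)\big)\,du,$$

so that $f(t+\tau)-f(t)=\rho_F\,[p(t+\tau)-p(t)]$. Define $\rho_G$ similarly.

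Let $\tau_*$ be a limit of distinct zeros $\tau_n$ of $d_1$. We claim that $\rho_F(\cdot,\tau_*)$ does not change sign. The periods of $p$ are discrete, so we may assume that no $\tau_n$ is a period. Then $\rho_F\rho_G\ge0$ at $\tau=\tau_n$. If the claim fails, then for large $n$ the function $\rho_F(\cdot,\tau_n)$ changes sign in a fixed bounded interval, and $\rho_G$ vanishes at that point.

The common zeros of $\rho_F$ and $\rho_G$ therefore accumulate, and so they contain a nonconstant analytic path. Along it, $c(t)=c(t+\tau)$ is a nonconstant path, and uniqueness of lifts gives $p(t)=p(t+\tau)$. Thus $F'(p(t))=\rho_F=0$ on an interval of values of $p$. This contradiction proves the claim.

There are uncountably many such $\tau_*$. After changing the sign of $F$ if necessary, we obtain an infinite set $E\subset(0,R]$ such that

$$[f(t+\tau)-f(t)]\,[p(t+\tau)-p(t)]\ge0\qquad(t\in\mathbb R,\ \tau\in E).\tag{6}$$

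Suppose that the right end $P_\infty\le\infty$ of $C$ is not attained. Since (6) is invariant under time reversal, we may assume that $p$ approaches $P_\infty$ along positive times. Suppose that at this end $\liminf F<\ell<h=\limsup F$. For small $\eta>0$, choose $p(0)<P_1<P_2<P_\infty$ such that

$$F\le h+\eta\ \text{ on }[P_1,P_\infty),\qquad F(P_1)=h-\eta,\qquad F<h-\eta\ \text{ on }(P_1,P_2],\qquad F(P_2)=\ell.$$

The function $F$ oscillates infinitely often between $\ell$ and $h-\eta$, while $f$ is uniformly continuous. So there is $P_3\in C$, $P_3>P_1$, such that $p$ needs more than time $R$ to travel from $P_1$ to $P_3$. Let $t$ be the last passage through $P_1$ before a visit to $P_3$ at a positive time. Then $p>P_1$ on $(t,t+R]$.

By (6), $|f(t+\tau)-h|\le\eta$ for all $\tau\in E$. This forces $p(t+\tau)>P_2$, so $f$ takes the value $\ell$ in $[t,t+R]$. Let $\eta\to0$ and take a limit point of the states $\varphi_t\omega$. Its signal equals $h$ on $E$ and also takes the value $\ell$, contradicting analyticity. So $F$ has a limit. The same argument applies to $G$ and to the left end. ∎

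We turn to the proof of Theorem 1. Affine relations clearly give $\delta\equiv1$, so suppose that (ii) fails. There are finitely many choices of signs in (1). For one of them, $d_1+d_2$ satisfies (4a) or (4b) for each pair $f=f_1$, $g=v_nf_n$.

The component $g$ is not constant. Otherwise, under (4a), $f$ would have uncountably many periods. Under (4b), we would contradict the fact that $\mu\{f\circ\varphi_\tau=f\}\to0$ as $\tau\to0$.

Normalize the range of $f$ to $[-1,1]$, and use (5) for a typical $\omega$. Since $f$ is unclipped, $|F|<1$ on $C$ and a closed curve is impossible. By the preceding proof, $C$ is an open interval embedded in $\mathcal G_2$, and $\kappa$ has limits at both ends. Orient $C$ so that $F\to-1$ at the left end and $F\to1$ at the right end. Then $F:C\to(-1,1)$ is proper.

It suffices to show that $\kappa(C)$ lies in a straight line. **Assume that it does not.** We will find a common zero curve of $H^2_f$ and $H^2_g$ on which $t$ is bounded and $\tau\to\infty$. Such a curve ties the remote future to the remote past, which is incompatible with chaos.

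**Lemma 2.** *Let $c_1,c_2,c_3$ be nonconstant analytic plane paths, at least two of which are not straight. Then $\{c_1(x_1)+c_2(x_2)=2c_3(x_3)\}$ contains no surface.*

*Proof.* Along such a surface the three velocities are pairwise parallel, and some pair $x_i,x_j$ gives local coordinates. Hence $\det(c_i'(x_i),c_j'(x_j))$ vanishes on an open set, and so identically. Both $c_i$ and $c_j$ are then straight. ∎

Lemma 2 applies to the set of midpoint triples

$$\Gamma=\{(a,m,b)\in C^3:\ \kappa(a)+\kappa(b)=2\kappa(m)\}.\tag{7}$$

**Lemma 3.** *There are $P_-<P_+$ in $C$ such that $F<-1/2$ to the left of $P_-$, $F>1/2$ to the right of $P_+$, and both sections $\Gamma\cap\{m=P_\pm\}$ are compact.*

*Proof.* We treat $P_+$. Move the right endpoint of the arc to the origin and write $\kappa=(-U,V)$, where $U=1-F$. Choose $u_0<1/2$ so small that $F>1/2$ to the right of every $P$ with $U(P)\le u_0$.

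On the section $m=P$ we have $U(a)+U(b)=2U(P)<1$. If this section is not compact, one of $a,b$ tends to the right end along a sequence in it. By properness of $U$, it follows that $2\kappa(P)\in\kappa(C)$. We may therefore assume that this inclusion holds whenever $U(P)\le u_0$.

The analytic set $\{\kappa(P')=2\kappa(P)\}\subset C^2$ is then uncountable and contains a nonconstant path. Hence the lift of the path $\kappa/2$ to $\mathcal G_2$ meets $C$. By properness, $C$ is a connected component of the part of $\mathcal G_2$ over the strip $0<U<2$. Therefore $\kappa(C)/2\subset\kappa(C)$.

Repeated doubling shows that $V/U$ takes the same values on $\{U\le2u_0\}$ as on the compact set $\{u_0\le U\le2u_0\}$. Halving shows that the largest of these values, $\lambda$, is attained at a point $P$ with $U(P)\le u_0$. The analytic function $W=\lambda U-V$ is nonnegative on $\{U\le2u_0\}$. It is not identically zero, because the arc is not straight.

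On the section $m=P$ we have $W(a)+W(b)=0$, so $W(a)=W(b)=0$. The one of $a,b$ with larger $U$ is among the finitely many zeros of $W$ in $\{U(P)\le U\le2u_0\}$. The other then lies in one of finitely many level sets of $U$, each of which is finite. So this section is finite. ∎

Call a branch of $\Gamma$ *symmetric* if it meets the diagonal $a=m=b$ and the exchange $a\leftrightarrow b$ maps it to itself with reversed orientation.

**Lemma 4.** *There is a compact interval $C_0\subset C$ with the following property. If $b$ takes every value in $C_0$ on a symmetric branch, then $m\in C_0$ on the whole branch.*

*Proof.* Only finitely many branches meet the compact set formed by the two sections of Lemma 3 and the diagonal segment between them. Any other symmetric branch lies in $\{m>P_+\}$ or in $\{m<P_-\}$. There $F(b)=2F(m)-F(a)$ is never zero, so $b$ omits the zeros of $F$.

Among the finitely many remaining symmetric branches, consider one on which the range of $m$ is not relatively compact in $C$. It is a line, and its two ends eventually avoid both sections. The exchange interchanges these ends and preserves $m$. So both ends lie in $\{m>P_+\}$, or both lie in $\{m<P_-\}$. Accordingly $F(b)$ is bounded away from $-1$ or from $1$ on this branch, and $b$ omits a point of $C$.

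Let $C_0$ contain a zero of $F$, one omitted point for each such branch, and the ranges of $m$ on the rest of this finite family. ∎

**Lemma 5.** *There are a compact interval $J$ and a path $(t,\tau)$ with $t\in J$ and $\tau\to\infty$, along which*

$$c(t-\tau)+c(t+\tau)=2c(t).\tag{8}$$

*Proof.* Consider the branches of $\{H^2_f=0\}$ that meet the axis $\tau=0$. Under (4b), all of them satisfy (8) by Lemma 1, and we set $\tau_*=0$.

Under (4a), let $\tau_*$ be an accumulation point of the zeros of $d_2$. Every such branch reaching a height $\tau>\tau_*$ satisfies (8). Indeed, a compact piece of it meets infinitely many lines on which $d_2=0$. By Lemma 1, $\partial_tH^2_f$ has finitely many zeros on that piece. At all other meeting points $H^2_f$ changes sign in $t$, so $H^2_g=0$.

If a branch meeting the axis satisfies (8), then $(p(t-\tau),p(t),p(t+\tau))$ runs in a single branch of $\Gamma$. This branch is symmetric. To see this, note that the exchange fixes its germ at the diagonal, by the evenness in Lemma 1. So the exchange acts on it either with reversed orientation or as the identity. The identity would give $f(t-\tau)=f(t)=f(t+\tau)$ arbitrarily near the axis. But a nonconstant analytic function locally takes each value at most twice.

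Choose $w<1$ such that points with $F>w$ lie to the right of $C_0$ and points with $F<-w$ lie to its left. Choose $R>\tau_*$ and $w'<1$ so that, on $[0,R]$,

$$w<\max f<w',\qquad -w'<\min f<-w.\tag{9}$$

The trajectory returns to every nonempty open set at arbitrarily late times. So there is $L$ such that (9) also holds on $[L-R,L]$, while $f$ exceeds $w'$ and falls below $-w'$ somewhere in $[0,L]$. Let $t_{\max}$ and $t_{\min}$ be the *first* times at which $f$ attains its maximum and minimum over $[0,L]$. Both lie in $(R,L-R)$. Let $J$ be the closed interval between them.

Consider the polygon

$$t\in J,\qquad 0\le\tau\le\min(t,L-t).$$

For $\tau>0$, the function $H^2_f$ is strictly negative on the side $t=t_{\max}$ and strictly positive on the side $t=t_{\min}$. The function $f''$ has an odd number of sign changes inside $J$ and none at its endpoints. From each sign change, follow the branch upward until it next meets the axis, if it ever does.

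Such an arc cannot cross the vertical sides of the polygon. If it reaches the roof, then $\tau>R$ there, so it satisfies (8). Moreover, $t-\tau$ has swept through $[0,R]$, or $t+\tau$ has swept through $[L-R,L]$. By (9) and symmetry, $b$ takes every value in $C_0$ on the corresponding branch of $\Gamma$. Lemma 4 gives $p(t)\in C_0$ along the entire arc, so $t$ never reaches $t_{\max}$ or $t_{\min}$ at any height.

Thus every arc stays over the interior of $J$. By Lemma 1, the arcs that return to the axis pair up the sign changes. Their number is odd, so some arc never returns. By properness $\tau\to\infty$ on it. In particular it reaches the roof and satisfies (8). ∎

*End of the proof of Theorem 1.* Choose $\theta>0$ such that $S=\varphi_\theta$ is ergodic. Let $\Lambda_0$ be the set of points whose signal $f$ is nonconstant and avoids $\pm1$. It has full measure.

Let $(\omega',\omega'')\in\Lambda_0^2$ be a limit point of $(S^{-n}\omega,S^n\omega)$ as $n\to\infty$. For $u\in\mathbb R$ and large $n$, apply (8) at a point with $t+\tau=n\theta+u$, and pass to the limit. We find that for every $u$ there is $t\in J$ with

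$$c_{\omega'}(2t-u)+c_{\omega''}(u)=2c(t).\tag{10}$$

*For fixed $\omega'$, only countably many signals $c_{\omega''}$ can satisfy (10).* Indeed, by Lemma 2 the set

$$Y=\{(s,b,t)\in\mathbb R\times C\times\mathbb R:\ c_{\omega'}(s)+\kappa(b)=2c(t)\}$$

consists of countably many branches and points. Since $c_{\omega''}(u)\in\kappa(C)$, each $u$ gives a point of $Y$ with $2t-s=u$ and $\kappa(b)=c_{\omega''}(u)$. Uncountably many of these points lie on one branch. On that branch $c_{\omega''}(2t-s)=\kappa(b)$ identically, and $2t-s$ is nonconstant. The branch therefore determines $c_{\omega''}$ on an interval, and hence everywhere.

Let $\pi:\Lambda\to\mathcal K$ be the Kronecker factor of $S$, that is, its maximal factor which is a rotation of a compact abelian group. Let $\mu=\int\mu_\zeta\,d\zeta$ be the disintegration over Haar measure. The double ergodic theorem of Furstenberg and Weiss [16] states that, for bounded $\psi_1,\psi_2$,

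$$\frac1K\sum_{n=1}^K\psi_1(S^{-n}\omega)\,\psi_2(S^n\omega)\ \longrightarrow\ \int_{\mathcal K}\mu_{\pi(\omega)-\zeta}(\psi_1)\,\mu_{\pi(\omega)+\zeta}(\psi_2)\,d\zeta\quad\text{in }L^2(\mu).\tag{11}$$

Along a subsequence, (11) holds almost surely for all continuous $\psi_1,\psi_2$. We may assume that our typical $\omega$ has this property. Then, for almost every $\zeta$, almost every pair with respect to $\mu_{\pi(\omega)-\zeta}\times\mu_{\pi(\omega)+\zeta}$ is a limit point as above. By Fubini's theorem and the countability just proved, the conditional law of the signal $f$ given $\pi$ is almost surely purely atomic.

If the signal is weakly mixing, it is independent of $\pi$ and its law has no atoms, a contradiction. If it has positive entropy, consider the factor generated by the signal and $\pi$. It is an ergodic extension of a rotation with atomic conditional measures. By Rokhlin's skew product theorem [17] it is a finite extension, so its entropy is zero. This is again a contradiction.

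Hence the arc is straight. Since $f$ and $g$ are nonconstant, $g=Af+B$ with $A\ne0$. ∎

The coefficient can also be maximized over shifts of the symbolic sequences [7, Eq. (4)] or over one-to-one correspondences of symbols [9]. Both modifications remain rigid.

**Proposition 1.** *In case (ii) of Theorem 1, the coefficient maximized over a finite set of integer shifts is less than one outside a countable set of steps. The coefficient maximized over one-to-one correspondences is less than one for all sufficiently small steps.*

*Proof.* If the first assertion fails, then for some nonconstant $g=\pm f_n$ and some integer $h\ne0$ we have $H^1_f(t,\tau)H^1_g(t+h\tau,\tau)\ge0$ for uncountably many $\tau$. Take a window $[0,L]$ as in Lemma 5, with $R$ larger than an accumulation point of these steps. By symmetry, assume $t_{\max}<t_{\min}$.

Put $t_\pm=t\pm\tau/2$. The function $H^1_f$ has no zeros on the segments $t_+=t_{\max}$ and $t_+=t_{\min}$, $0\le t_-<t_+$. The branches entering the region between them from the axis start at the extrema in $[t_{\max},t_{\min})$. Their number is odd, so one of them reaches $t_-=0$, where $\tau>R$. As in Lemma 5, on this branch

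$$g\big(t+(h-\tfrac12)\tau\big)=g\big(t+(h+\tfrac12)\tau\big).$$

Near its starting extremum $t_0$ we have $t=t_0+o(\tau)$, since the leading term of $f-f(t_0)$ is an even power. Both arguments of $g$ thus lie on the same side of $t_0$, where $g$ is strictly monotone. This is a contradiction.

For the second assertion, fix a local maximum and a local minimum of $f$ on a typical trajectory. For small $\tau$, apart from isolated instants, the symbol of $f$ runs through T5N, T6, T3N near the maximum and through T3P, T7, T5P near the minimum. In the refined alphabet the middle symbols split in two.

An almost sure one-to-one correspondence requires $g$ to be nonconstant. By full support, it holds wherever neither signal has a tie. By Lemma 1, a locally monotone $g$ shows at most two symbols without ties. So $g$ has an extremum at both places and runs through one of the same two lists. Injectivity makes the correspondence the identity or the inversion, and Theorem 1 applies. ∎

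Four examples show the limits of Theorem 1.

1. *Periodic signals are not rigid.* The first and second differences of $\sin3t$ are, in modulus, at most 9 and 27 times those of $\sin t$. Hence $\sin t$ and $\sin t+\frac1{30}\sin3t$ have $\delta\equiv1$.
2. *Exceptional steps occur.* Add an independent sinusoid of period $\tau_0$ to a weakly mixing unclipped signal $f$. The sum has the same symbols as $f$ at every step $n\tau_0$.
3. *The power $\tau^k$ cannot be replaced by a constant.* For an analytic differential equation, take $g=f+\varepsilon(\dot f\ddot f)^3$ with small $\varepsilon\neq0$. Then $\dot g$ and $\ddot g$ have the signs of $\dot f$ and $\ddot f$, so $\delta(\tau)\to1$ as $\tau\to0$. The added term vanishes at all extrema but not identically, so $g$ is not affine in $f$.
4. *Smoothness cannot replace analyticity.* A small $C^\infty$ bump added to $f$, with compact support in $\{\dot f\ddot f\ne0\}$, changes no symbol at any sufficiently small step.

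We now apply the result to the test system of [7], the Lorenz equations

$$\dot x=\sigma(y-x),\qquad \dot y=rx-y-xz,\qquad \dot z=xy-\beta z,\qquad \sigma,\beta>0.\tag{12}$$

The hypotheses can be verified for all three-dimensional flows at once.

**Proposition 2.** *Let $\mu$ be a compactly supported ergodic measure of positive entropy for an analytic vector field in $\mathbb R^3$. Then every smooth surface has measure zero. Every analytic $f$ with $df\ne0$ on $\Lambda$ is chaotic and unclipped.*

*Proof.* By Ruelle's inequality [18], applied in both time directions, the Lyapunov exponents have signs $-,0,+$. We use two results of Ledrappier and Young [19]. First, the entropy equals the modulus of either nonzero exponent times the dimension of the conditional measures on the corresponding stable or unstable curves. These measures therefore have no atoms. Second, the maximal zero-entropy factor consists, modulo null sets, of the sets saturated by unstable curves, and equally of those saturated by stable curves.

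Consequently, almost every point of a set of positive measure is approached within that set along its stable curve, its unstable curve and its orbit. These three directions cannot all be tangent to a surface. So surfaces are null, and so are zero sets of nonzero analytic functions.

Near $\Lambda$, the level $\{f=\max_\Lambda f\}$ is an analytic surface. A connected component of it on which $\dot f\equiv0$ is locally invariant and is not met by trajectories with nonconstant signal. On the other components, the points with $\dot f=0$ form countably many arcs and points. Their orbits lie in countably many surfaces. The same holds for the minimum, so $f$ is unclipped.

If the signal had zero entropy, then $f$ and $\dot f$ would be almost surely constant along stable and unstable curves. Hence $df\wedge d\dot f=0$ almost everywhere, and therefore identically near $\Lambda$. Locally $\dot f=\psi(f)$ with $\psi$ analytic, so a nonconstant signal would have no extrema. This contradicts recurrence. ∎

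Proposition 2 covers the physical measure of the classical Lorenz attractor, $\sigma=10$, $r=28$, $\beta=8/3$ [20, 21]. It also covers any ergodic measure of positive entropy at other parameter values. Since planes are null, each of the sets $(x,y)$, $(x,z)$, $(y,z)$ and $(x,y,z)$ studied numerically in [7] falls under case (ii) for such measures.

Next let (12) drive a second oscillator:

$$\dot x_2=\sigma(y_2-x_2)+\varepsilon(x-x_2),\qquad \dot y_2=r_2x_2-y_2-x_2z_2,\qquad \dot z_2=x_2y_2-\beta z_2,\qquad\varepsilon>0.\tag{13}$$

**Corollary.** *Let $\mu$ be a compactly supported ergodic measure of (12), (13) whose projection to the driver has positive entropy. The pair $(x,x_2)$ falls under case (ii), unless $r_2=r$ and $(x_2,y_2,z_2)=(x,y,z)$ almost surely.*

*Proof.* By Proposition 2, Theorem 1 applies with $f_1=x$. Suppose that $x_2=Ax+B$ with $A\ne0$. The first equation of (13) gives $y_2=Ay+qx+l$, where $q=\varepsilon(A-1)/\sigma$ and $l=B(1+\varepsilon/\sigma)$. The second gives $x_2z_2=D$, where

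$$D=r_2x_2-qx-l-Arx+Axz-q\sigma(y-x).$$

The third then gives

$$x_2\dot D-\dot x_2D+\beta x_2D=x_2^3y_2.$$

By Proposition 2, this is an identity of polynomials in $x,y,z$. Its quartic terms read $A^2x^3y=A^3x^3(Ay+qx)$, so $q=0$ and $A=1$. Setting $x=-B$ gives $(y+B)(rB-l-Bz)\equiv0$, so $B=0$. Hence $x_2=x$, $y_2=y$ and $z_2=z+r_2-r$. The third equation of (13) now gives $r_2=r$. ∎

Thus, for analytic flows with one chaotic unclipped component, and outside a countable set of steps, complete T-synchronism is complete synchronization of the measured signals up to gains and offsets. A nonlinear generalized synchronization does not give $\delta=1$, however strong the coupling, although it can give values close to one. The proof provides no explicit value of the exponent $k$ and does not apply to maps, whose step cannot be varied. It remains open whether the condition on extreme values can be dropped for chaotic signals.
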